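# Analytic regularity in polyhedra from a single recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Costabel–Dauge–Nicaise theorems on anisotropic weighted analytic regularity for elliptic systems in polyhedra. We multiply each directional derivative by the distance to the faces and edges to which it is not tangent. One recursion then gives the interior, face, edge and corner estimates together. The proof uses no analytic regularity theorem and no Fredholm theory on wedges or polyhedra. We also show that one endpoint in the original statement for variational problems is false.

## 1. Introduction

### Known results

Morrey and Nirenberg [MN] proved analyticity up to an analytic boundary. Babuška and Guo [BG] proved weighted analytic regularity in polygons. Guo [Gu] introduced the anisotropic classes for polyhedra, and [GB] contains edge estimates for the Laplacian.

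The polyhedral case was settled by Costabel, Dauge and Nicaise [CDN, Theorems 6.14 and 7.8]. Theirs is the only proof I know. It starts from analytic estimates for smooth domains, quoted from their book. It continues with a dyadic decomposition of a wedge, an induction over nested open sets along the edge, an argument merging these two, and further dyadic decompositions at the corners. Homogeneous and non-homogeneous norms are treated separately. For variational problems it also quotes the Fredholm and regularity theorems of Maz'ya and Rossmann [MR].

The later work [FMMS] on the fractional Laplacian uses Caccioppoli inequalities on coverings of seven types of boundary neighbourhood.

### The spaces

Let $\Omega\subset\mathbb R^3$ be a bounded polyhedron as in [CDN]. It coincides with a cone near each corner and with a wedge near every other point of an edge. Cracks are allowed, and each side of a crack has its own boundary conditions.

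Let $L$ be an elliptic $N\times N$ system of second order. On each face we impose zero boundary conditions, of order $0$ or $1$, that satisfy the Shapiro–Lopatinskii condition. All operators are homogeneous with constant coefficients. We write $\|\cdot\|_A$ for the $L^2$ norm over the part of $A$ inside the domain.

Let $\rho$, $r_e$ and $r'_e$ be the distances to the corners, to the edge $e$, and to the other edges. Put
$$\Omega_e=\{x\in\Omega:r_e\le r_e'\},\qquad U_e=\{x\in\Omega:r_e<2r_e'\}.$$
On $U_e$ we write $r=r_e$ and use Cartesian coordinates $(x_\perp,z)$ with $e$ on the $z$-axis.

Fix real exponents $\beta=(\beta_c,\beta_e)$ and a set $\mathcal E_0$ of edges. Let $\omega=\prod_c|x-c|^{\beta_c}$ and
$$\gamma(q)=\beta_e+q\quad(e\in\mathcal E_0),\qquad \gamma(q)=(\beta_e+q)_+\quad(e\notin\mathcal E_0).$$
Define
$$|u|_{k,\beta}=\sum_e\sum_{|\alpha|=k}\big\|\omega\rho^{k}(r/\rho)^{\gamma(|\alpha_\perp|)}\partial^\alpha u\big\|_{U_e}.$$
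We say $u\in\mathsf N^n_\beta$ if this is finite for $k\le n$, and $u\in\mathsf B_\beta$ if $|u|_{k,\beta}\le C^{k+1}k!$ for all $k$.

These are the spaces $\mathsf N^n_\beta(\Omega;\mathscr C,\mathcal E_0)$ and $\mathsf B_\beta(\Omega;\mathscr C,\mathcal E_0)$ of [CDN]. Indeed, where $r\simeq\rho$ all weights of order $k$ agree up to a factor $C^{k+1}$, so the choice of neighbourhoods does not matter. For the same reason $U_e$ may be replaced by $\Omega_e$.

### The theorems

For each edge fix an integer $m\ge1$, with $m=1$ if $e\in\mathcal E_0$ and $m+1\ge-\beta_e$ otherwise. Put $\delta=\beta_e+m+1=\gamma(m+1)$ and
$$[v]_n=\sum_{i\le n}r^{i-n}|\nabla^iv|\quad(e\in\mathcal E_0),\qquad [v]_n=|\nabla^nv|\quad(e\notin\mathcal E_0).$$
In both cases $[\partial_\tau v]_n\le[v]_{n+1}$ for unit vectors $\tau$.

In the wedge of $e$ let $Q_R=\{|x_\perp|<R,\ |z|<R\}$ and $\|v\|_{n,Q}=\sum_{i\le n}\|r^\delta[v]_i\|_Q$. Call $v$ *admissible* on $Q$ if it satisfies the boundary conditions, $\|v\|_{m+1,Q}<\infty$, and $r^{\gamma(|\alpha_\perp|+2)}\partial^\alpha Lv\in L^2(Q)$ for all $\alpha$. The edge hypothesis is that, for some $C$, $\Lambda\ge1$ and $M\ge m-1$, all $v$ admissible on $Q_\Lambda$ satisfy
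$$\|v\|_{m+1,Q_1}\le C\big(\|v\|_{m,Q_\Lambda}+\|Lv\|_*\big),\qquad \|g\|_*=\sum_{|\alpha|\le M}\|r^{\gamma(|\alpha_\perp|+2)}\partial^\alpha g\|_{Q_\Lambda}.\tag{E}$$
After a dilation, Assumptions 6.5 and 6.13 of [CDN] give (E) with $M=m-1$.

**Theorem A.** *Assume (E) at every edge. Let $u\in H^2_{\rm loc}(\overline\Omega\setminus\text{edges})$ satisfy the boundary conditions and*
$$\omega\rho^i(r/\rho)^{\beta_e+m}[u]_i\in L^2(U_e)\qquad(i\le m,\ \text{all }e).\tag{1}$$
*If $f=Lu\in\mathsf B_{\beta+2}$, then $u\in\mathsf B_\beta$.*

Condition (1) is the hypothesis $u\in\mathsf J^m_\beta(\Omega;\mathscr C,\mathcal E_0)$ of [CDN]. So Theorem A contains the analytic assertions of their Theorems 6.8 and 6.14 and Remark 6.15(i). The accompanying finite-order assertions are proved in the appendix.

For the second theorem, let $a(u,v)=\int A\nabla u\cdot\nabla\bar v$ have constant coefficients. Let $V\subset H^1(\Omega)^N$ be defined by Dirichlet conditions on some of the faces, and assume
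$$\operatorname{Re}a(v,v)\ge c\|v\|_{H^1}^2-C\|v\|^2\qquad(v\in V).$$
Let $\mathcal E_0$ be the set of edges of the Dirichlet faces.

Each corner has a tangent cone of dimension $\nu=3$. Each edge has a cross-sectional sector of dimension $\nu=2$, on which we drop the $z$-derivatives from the problem. Call $\lambda$ an *exponent* of such a cone if the homogeneous problem has a solution $|x|^\lambda\psi(x/|x|)$ with $0\ne\psi\in H^1$.

**Theorem B.** *Put $s=-\beta_c-3/2$ at corners and $s=-\beta_e-1$ at edges. Assume in each case that $s\ge1-\nu/2$ and that no exponent has $1-\nu/2<\operatorname{Re}\lambda\le s$. Assume $\beta_e\neq-1$ for $e\notin\mathcal E_0$. If $u\in V$ satisfies $a(u,v)=\int f\bar v$ for all $v\in V$, and $f\in\mathsf B_{\beta+2}$, then $u\in\mathsf B_\beta$.*

This is [CDN, Theorem 7.8], except that $\beta_e=-1$ is allowed there at an edge between two Neumann faces. Section 4 gives a counterexample in that case.

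### What is new

1. Theorem A follows from one recursion, (8) below. It replaces the smooth analytic estimates, the nested open sets, the merging argument and the separate corner analysis, for both kinds of norm.
2. Hypothesis (E) may lose any finite number of derivatives of the data. It can therefore be checked on plane cross-sections, which removes the need for [MR].
3. The Neumann endpoint is shown to be false.

Weighting the $k$-th derivative by the $k$-th power of a cut-off is an idea of Kato [Ka]; see also [Bl]. Distance weights adapted to directions appear in [FMMS]. Rescaling local estimates is standard and is central to [CDN]. Section 3 uses Kondrat'ev's Mellin argument [Ko] and treats polynomials in the spirit of [Da].

### Tools

We use the classical finite-order estimate [ADN]. On concentric balls, or half-balls centred on a face, an $H^2$ solution with $Lv\in H^{q-1}$, $q\ge1$, is locally in $H^{q+1}$, and
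$$\|v\|_{H^{q+1}(B_1)}\le C_q\big(\|Lv\|_{H^{q-1}(B_2)}+\|v\|_{B_2}\big).\tag{2}$$
For nonzero boundary data one adds their trace norms. The estimate also holds for weak solutions of coercive problems. We need no information on the growth of $C_q$.

We also use Hardy's inequalities, chiefly
$$\int_0^Rr^{2\mu}|g|^2\,r\,dr\le C_\mu\int_0^Rr^{2\mu+2}\big(|g'|^2+R^{-2}|g|^2\big)\,r\,dr\qquad(\mu>-1).\tag{3}$$

Finally, since $\Omega$ is conical near its corners, compactness gives $c_0\in(0,\frac12)$ with these properties:

* **(G1)** $\max(r_e,r_e')\ge c_0\rho$ and $r'_e\le\rho$.
* **(G2)** $B(x,c_0\min_er_e(x))$ meets at most one face, counting a crack once.
* **(G3)** For $x\in e$, $\Omega$ agrees with the wedge of $e$ in $B(x,c_0\rho(x))$.
* **(G4)** $|\Omega\cap B(x,t)|\ge c_0t^3$ for $x\in\Omega$ and $t\le\operatorname{diam}\Omega$.

## 2. Proof of Theorem A

We first remove the lower-order terms from (2) and (E).

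**Lemma 1.** *For $v$ satisfying the boundary conditions, and admissible in the second case,*
$$\|\nabla^{q+1}v\|_{B_1}\lesssim\|\nabla^qv\|_{B_2}+\|\nabla^{q-1}Lv\|_{B_2}\qquad(q\ge1\text{ fixed}),\tag{4}$$
$$\|r^\delta[v]_{m+1}\|_{Q_1}\lesssim\|r^\delta[v]_m\|_{Q_\Lambda}+\|Lv\|_*.\tag{5}$$

*Proof.* For $e\in\mathcal E_0$, (5) is immediate from (E). Otherwise let $Y$ be the closure of the admissible functions in $\|\cdot\|_{m,Q_\Lambda}$. By (3) and Rellich's theorem, bounded sets of $Y$ are precompact for $\|\cdot\|_{m-1,Q_\Lambda}$. The usual compactness proof of Poincaré's inequality then gives a polynomial $p\in Y$ of degree $<m$ with
$$\|v-p\|_{m,Q_\Lambda}\lesssim\|r^\delta\nabla^mv\|_{Q_\Lambda}.$$

This $p$ satisfies the boundary conditions by continuity of traces. (If $m=1$, the first-order conditions hold because $p$ is constant.) If $m=1$ then $Lp=0$. If $m\ge2$, equivalence of norms in finite dimension gives
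$$\|Lp\|_*\lesssim\|r^\delta Lp\|_{Q_\Lambda}\lesssim\|Lv\|_*+\|v-p\|_{m,Q_\Lambda}.$$
Now apply (E) to $v-p$. The same argument without weights derives (4) from (2), because $\|L(v-p)\|_{H^{q-1}}\lesssim\|\nabla^{q-1}Lv\|+\|v-p\|_{H^q}$. ∎

Fix an edge $e$. It suffices to estimate $u$ on $\Omega_e$. Put
$$\sigma=\tfrac13(2r_e'-r)_+,\qquad W=\omega\rho^{m+1}(r/\rho)^\delta,\qquad \langle g\rangle=\sum_{|\alpha|\le M}\omega\rho^{|\alpha|+2}(r/\rho)^{\gamma(|\alpha_\perp|+2)}|\partial^\alpha g|.$$
The function $\sigma$ is 1-Lipschitz and at most $\min(r_e',\rho)$. In $\Omega$ it is positive exactly on $U_e$, and $\sigma\simeq\rho$ on $\Omega_e$. On $U_e$ we have $r\le2\rho$ and $W|\nabla^{m-1}g|\lesssim\langle g\rangle$.

**Lemma 2.** *Let $k\ge1$, let $d$ be 1-Lipschitz with $0\le d\le\sigma$, and put $h=d/(2k)$. Let $\eta$ be a weight that stays within a factor $6$ of $\eta(x)$ on each ball $B(x,h(x))$. Let $v$ be smooth away from the edges and satisfy the boundary conditions where $d>0$. Assume one of the following:*

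* *(a) $d\le r$;*
* *(b) $v$ is admissible near each interior point of $e$, and $d\ge c_1\rho$ wherever $r\le c_1\rho$, for a fixed $c_1>0$.*

*Then, with norms over $\{d>0\}$ and $C$ independent of $k,d,\eta,v$,*
$$\|\eta W[v]_{m+1}\|\le Ck\,\|\eta d^{-1}W[v]_m\|+Ck^m\|\eta\langle Lv\rangle\|.$$

*Proof.* Choose small constants $\varepsilon\ll\varepsilon_1\ll1$. We claim that, for $h=h(x)>0$,
$$\|W[v]_{m+1}\|_{B(x,\varepsilon h)}\lesssim\big\|h^{-1}W[v]_m+k^m\langle Lv\rangle\big\|_{B(x,h)}.\tag{6}$$
On $B(x,h)$, the functions $\rho$ and $\omega$ are constant up to fixed factors.

Suppose $r(x)\ge\varepsilon_1h$. The ball $B(x,c_0\varepsilon_1h)$ meets at most one face, and $r$ is constant on it up to a factor $2$. Apply (4) with $q=m$, rescaled to a ball or half-ball of radius $\simeq h$ inside it (one half-ball on each side of a crack). This gives (6). For $e\in\mathcal E_0$ we also use $[v]_2=|\nabla^2v|+r^{-1}[v]_1$ and $r^{-1}\lesssim h^{-1}$.

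Suppose $r(x)<\varepsilon_1h$. Then we are in case (b), and $h\gtrsim\rho(x)/k$. Take $\rho(x)$ as the unit of length. Apply (5), rescaled to the cylinder $Q_t$ with $t=2\varepsilon_1h$ centred at the point of $e$ nearest to $x$. This is allowed by (G3), and $Q_{\Lambda t}\subset B(x,h)$. The first term on the right acquires the factor $t^{-1}$. The term containing $\partial^\alpha Lv$ acquires
$$t^{\beta_e+2+|\alpha|-\gamma(|\alpha_\perp|+2)}\le t^{-m}\lesssim k^m.$$
This proves (6).

Now we *average*: square (6), multiply by $\eta(x)^2h(x)^{-3}$, and integrate in $x$. Since $h$ is $\frac12$-Lipschitz, $y\in B(x,h(x))$ implies $\frac12h(x)\le h(y)\le\frac32h(x)$. Conversely, $x\in B(y,\varepsilon h(y)/2)$ implies $y\in B(x,\varepsilon h(x))$. Fubini's theorem and (G4) give the result. ∎

### The recursion

Let $\tau_1,\tau_2,\dots$ be any unit vectors. Let $F_k$ be the union of the faces and edges that fail to be parallel to at least one of $\tau_1,\dots,\tau_k$. Define
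$$d_k=\min\{\sigma,\operatorname{dist}(\cdot,F_k)\},\qquad \eta_k=\frac\sigma\rho\,d_1\cdots d_k,\qquad u_k=\partial_{\tau_1}\cdots\partial_{\tau_k}u.$$
By (2), $u$ is smooth away from the edges. The point of the definition is that **$u_k$ satisfies the boundary conditions wherever $d_k>0$.**

**Proposition 3.** *With $C$ independent of $k$ and of the directions,*
$$I_k:=\|\eta_kW[u_k]_{m+1}\|_{U_e}\le C^{k+1}k!.\tag{7}$$

*Proof.* Apply Lemma 2(a) to $u$ with $k=1$, $d=\min(\sigma,r)$ and $\eta=\sigma/\rho$. Since $\eta/d\le2/r$, hypothesis (1) gives $I_0<\infty$. So $u$ is admissible near interior points of $e$. Applying (E) to difference quotients in $z$ shows inductively that every $\partial_z^ju$ is too.

For $k\ge1$ we apply Lemma 2 to $u_k$ with $d=d_k$ and $\eta=\eta_k$. Its hypotheses hold for the following reasons.

* Since $d_k\le d_i$ for $i\le k$, each $d_i$ changes by a relative amount at most $1/(2k)$ on $B(x,h(x))$. So $\eta_k$ changes by a factor at most $6$.
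* If some $\tau_i$ with $i\le k$ is not parallel to $e$, then (a) holds. Otherwise (b) holds, by (G1) and (G3).

To bound the data, suppose that exactly $l$ of the $k$ directions are not parallel to $e$. Then $\eta_k\le\rho^k(r/\rho)^l$. Also, $\partial_{\tau_1}\cdots\partial_{\tau_k}$ is a sum of at most $3^k$ terms $c\,\partial^\alpha$ with $|c|\le1$ and $|\alpha_\perp|\le l$. Since $\gamma$ is nondecreasing and $\gamma(q+l)\le\gamma(q)+l$,
$$k^m\|\eta_k\langle Lu_k\rangle\|\le C^k\sum_{i\le k+M}|f|_{i,\beta+2}\le C_1^kk!.$$

Finally, $\eta_k/d_k=\eta_{k-1}$ and $[u_k]_m\le[u_{k-1}]_{m+1}$. Lemma 2 therefore gives
$$\boxed{I_k\le Ck\,I_{k-1}+C\,C_1^k\,k!}\tag{8}$$
Divide by $k!$ and iterate. ∎

### Reading off the theorem

Let $Z\subset\Omega_e$ be the part of the wedge along $e$ where $|x_\perp|<c_2\rho(0,z)$, with $c_2$ small. In $Z$ the nearest face contains $e$. In $\Omega_e\setminus Z$ we have $r\simeq\rho$.

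*Many transversal derivatives.* Let $x\in\Omega_e$, and take Cartesian coordinates $y$ with $y_3$ normal to the face $\Gamma$ nearest to $x$. By ellipticity, the coefficient of $\partial_{y_3}^2$ in $L$ is invertible. Solving for $\partial_{y_3}^2$ repeatedly gives the pointwise bound
$$|\nabla^nv|\le C^n\Big(\max_{|\alpha|=n,\ \alpha_3\le1}|\partial_y^\alpha v|+|\nabla^{n-2}Lv|\Big).\tag{9}$$

Apply this to $v=\partial_z^ju$ with $n\ge m+1$, taking $j=0$ if $x\notin Z$. Each term in the maximum is at most $[u_k]_{m+1}$ with $k=j+n-m-1$. Here the first $j$ directions are along $e$, and the rest are along the $y_1$- or $y_2$-axis.

All these directions are parallel to $\Gamma$. So (G2) and (G3) give $d_i(x)\gtrsim\rho$ for $i\le j$ and $d_i(x)\gtrsim r$ for $i>j$. Hence
$$\eta_kW\ge c^{k+1}\omega\rho^{n+j}(r/\rho)^{\gamma(n)}\quad\text{at }x.$$
There are finitely many faces and at most $2^n$ such sequences of directions for each. With this weight, the last term of (9) contributes at most $C^{n+j}|f|_{n+j-2,\beta+2}$. So (7) yields
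$$\|\omega\rho^{n+j}(r/\rho)^{\gamma(n)}\nabla^n\partial_z^ju\|\le C^{n+j+1}(n+j)!\qquad(n\ge m+1),$$
on $Z$ for all $j$, and on $\Omega_e\setminus Z$ for $j=0$. Together with (1), this settles $\Omega_e\setminus Z$. On $Z$ it settles all derivatives with $|\alpha_\perp|\ge m+1$.

*Few transversal derivatives.* For $i\le m+1$,
$$\|\omega\rho^{i+j}(r/\rho)^\delta[\partial_z^ju]_i\|_Z\le C^{j+1}j!.\tag{10}$$
If $i+j\ge m+1$, this follows from (7) with $i+j-m-1$ directions along $e$. Otherwise it follows from (1).

For $e\in\mathcal E_0$, the case $i=2$ of (10) is the required estimate. For $e\notin\mathcal E_0$, apply (3) on the cross-sections of $Z$. Since $\gamma(q)\ge0$ and $\gamma(q+1)\le\gamma(q)+1$, the bound (10) for all $i\le q+1$ with exponent $\gamma(q+1)$ implies the same bound for all $i\le q$ with exponent $\gamma(q)$. Descending from $\gamma(m+1)=\delta$ to $q=0$ completes the proof of Theorem A. ∎

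## 3. Proof of Theorem B

We must verify (E) and (1). Both are of finite order, so we no longer track constants.

By dilation, coercivity gives $\operatorname{Re}a(v,v)\ge c\|\nabla v\|^2$ on each tangent cone and wedge, for $v$ of bounded support satisfying the Dirichlet conditions. Testing with $v(x_\perp)\chi(\epsilon z)$ and letting $\epsilon\to0$ gives the same on each sector.

Near an edge, functions satisfying the Dirichlet conditions obey
$$\|r^{-\gamma(2)}\varphi\|\lesssim\|\varphi\|_{H^1}.\tag{11}$$
For $e\notin\mathcal E_0$ this follows from (3), because $\gamma(2)<1$. This is where we need $\beta_e\ne-1$. For $e\in\mathcal E_0$ we have $\gamma(2)\le1$, and Poincaré's inequality on circular arcs bounds $\|r^{-1}\varphi\|$.

### Cones

Let $K$ be one of the cones, of dimension $\nu$, with spherical section $\Sigma$. Put
$$\|v\|_{X_t}=\big\||x|^{-t-\nu/2}(|v|+|x||\nabla v|)\big\|_K.$$
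In the next lemma all functions satisfy the Dirichlet conditions.

**Lemma 4.** *Let $t>1-\nu/2$, with no exponent in $1-\nu/2<\operatorname{Re}\lambda\le t$. Let $v\in H^1(K)$ be supported in a fixed ball. Suppose $|a(v,\varphi)|\le A_0\|\varphi\|_{X_{2-\nu-t}}$ for all $\varphi\in H^1$ with compact support in $\overline K\setminus\{0\}$. Then $\|v-\kappa\|_{X_t}\lesssim A_0$ for a constant $\kappa$. This constant is zero unless $K$ is a sector with two Neumann sides.*

*Proof.* The Mellin transform in $|x|$ turns $a(v,\cdot)=F$ into $\mathcal A(\lambda)\hat v(\lambda)=\hat F(\lambda)$, where
$$\langle\mathcal A(\lambda)\psi,\phi\rangle=\int_\Sigma A(\nabla_\Sigma\psi+\lambda\psi\otimes\theta)\cdot\big(\nabla_\Sigma\bar\phi+(2-\nu-\lambda)\bar\phi\otimes\theta\big)\,d\theta.$$
For $\operatorname{Re}\lambda=1-\nu/2$, test coercivity with $|x|^\lambda\psi(\theta)\chi(\epsilon\log|x|)$ and let $\epsilon\to0$. This gives
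$$\operatorname{Re}\langle\mathcal A(\lambda)\psi,\psi\rangle\ge c\big(\|\nabla_\Sigma\psi\|^2+|\lambda|^2\|\psi\|^2\big).$$

Put $\|\psi\|_\lambda=\|\psi\|_{H^1}+|\lambda|\|\psi\|$. A bounded change of $\operatorname{Re}\lambda$ changes the form by $O(\|\psi\|\|\psi\|_\lambda)$. So in any vertical strip, $\mathcal A(\lambda)$ is uniformly coercive for $\|\cdot\|_\lambda$ when $|\operatorname{Im}\lambda|$ is large. By Rellich's theorem and the analytic Fredholm theorem, $\mathcal A^{-1}$ is meromorphic. It has finitely many poles in the strip, and they are exponents.

Take $t_0$ slightly below $1-\nu/2$. Then $v\in X_{t_0}$ by Hardy's inequality. Since $F$ has bounded support, $\hat F$ is holomorphic for $\operatorname{Re}\lambda<t$. By Plancherel's theorem, its $L^2$ norms on the lines $t_0\le\operatorname{Re}\lambda\le t$, taken in the norm dual to $\|\cdot\|_\lambda$, are $O(A_0)$.

Shift the inversion contour from $t_0$ to $t$. We get $v=v'+R$, where $\|v'\|_{X_t}\lesssim A_0$ and $R$ is a finite sum of terms $|x|^\lambda\log^j|x|\,\psi(\theta)$ with $\operatorname{Re}\lambda=1-\nu/2$. The gradient of such a sum is square integrable near $0$ only if it vanishes. Both $\nabla v$ and $\nabla v'$ are square integrable near $0$, so $R$ is constant. A nonzero constant requires $\nu=2$ and no Dirichlet side. ∎

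### Sectors

Let $K$ be the sector of $e$. Let $\dot S^t$ be the Fréchet space defined by
$$r^{q-1-t}\nabla^qv\in L^2(K\cap B_R)\qquad\text{for all }q\ge0,\ R<2.$$
Put $S^t=\dot S^t$ if $e\in\mathcal E_0$. Otherwise define $S^t$ with the powers $r^{(q-1-t)_+}$. These spaces decrease as $t$ grows, and $\nabla$ maps $S^t$ to $S^{t-1}$. Let $L_0$ and $T_0$ be $L$ and the conormal derivative with the $z$-derivatives dropped.

**Lemma 5.** *Let $0<t\le s$. Let $v\in S^0$ satisfy the Dirichlet conditions and $L_0v=g_0\in S^{t-2}$. On each Neumann side $\Gamma_i$ let $T_0v=g_i|_{\Gamma_i}$ with $g_i\in S^{t-1}$. Then $v\in S^t$. Each of its seminorms is bounded by finitely many seminorms of $v$ in $S^0$ and of the data.*

*Proof.* Every step below is linear and continuous, which gives the last assertion.

*Step 1.* Suppose the data lie in the dotted spaces. Green's formula and the trace inequality show that Lemma 4 applies to $\chi v$, for a radial cut-off $\chi$. Then (2), rescaled to dyadic annuli and summed, gives $v-\kappa\in\dot S^t$. This proves the lemma for $e\in\mathcal E_0$.

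*Step 2.* Now let both sides be Neumann. Put $n=\lceil t\rceil$ and $\vartheta=r\partial_r$, and fix $t'\in(n-1,t)$. We claim that each $g\in S^t$ has a polynomial $P$ of degree $<n$ with
$$g-P\in\dot S^{t'},\qquad(\vartheta-n)(g-P)\in\dot S^t.\tag{12}$$

If $\nabla g\in\dot S^{\mu-1}$ with $\mu>0$, then $g-\text{const}\in\dot S^\mu$. This is Hardy's inequality for the angular mean, combined with Poincaré's inequality on arcs. By iteration, if $\nabla^ng\in\dot S^{\mu-n}$ with $\mu>n-1$, then $g\in\dot S^\mu$ modulo a polynomial of degree $<n$.

By (3), $\nabla^ng\in\dot S^{t'-n}$, and this produces $P$. Next,
$$\nabla^n(\vartheta-n)(g-P)=\vartheta\nabla^ng\in\dot S^{t-n}.$$
So the second part of (12) holds modulo a polynomial of degree $<n$. That polynomial lies in $\dot S^{t'}$ and hence is zero.

The claim also holds for $n=0$ by the same argument, and for $n=-1$ because then $S^t=\dot S^t$. So it applies to the data, with $t,t',n$ lowered by $2$ or by $1$.

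*Step 3.* For $1\le j<n$, consider $p\mapsto(L_0p,\,T_0p|_{\Gamma_1},\,T_0p|_{\Gamma_2})$ on homogeneous polynomials of degree $j$. It is injective because $j$ is not an exponent. It is therefore onto the polynomial data of the corresponding degrees, since $(j+1)N=(j-1)N+2N$.

So we can subtract from $v$ a polynomial of degree $<n$ that removes the polynomials $P$ from the data. By Step 1, after adjusting the constant term, the difference $v_1$ lies in $\dot S^{t'}$. In particular, the derivatives of $v$ of order at most $n$ are square integrable, as required.

We have $L_0\vartheta=(\vartheta+2)L_0$ and $T_0\vartheta=(\vartheta+1)T_0$. By (12), Step 1 applies to $(\vartheta-n)v_1$ with the index $t$. It gives $\partial_r\nabla^nv\in\dot S^{t-n-1}$.

As in (9), ellipticity expresses $\nabla^{n+1}v$ linearly through $\partial_r\nabla^nv$ and $\nabla^{n-1}g_0$, with coefficients that are smooth functions of the angle. Hence $\nabla^{n+1}v\in\dot S^{t-n-1}$, and $v\in S^t$. ∎

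### Edges

Define $\mathcal S^t$ on $Q_2$ by requiring the $S^t$-weighted derivatives $\nabla_\perp^q\partial_z^jv$ to lie in $L^2(Q_R)$, for all $q,j$ and all $R<2$. The weights of $\mathcal S^s$ and $\mathcal S^{s-2}$ are $r^{\gamma(q)}$ and $r^{\gamma(q+2)}$.

**Lemma 6.** *A weak solution $v\in H^1(Q_2)$ with $Lv\in\mathcal S^{s-2}$ lies in $\mathcal S^s$. Each of its seminorms is bounded by $\|v\|_{Q_2}$ and finitely many seminorms of $Lv$.*

*Proof.* By (11), each $\partial_z^jLv$ is locally a bounded functional on the energy space. Caccioppoli's inequality, applied to difference quotients in $z$, gives $\partial_z^jv\in H^1(Q_R)$ for all $j$ and all $R<2$.

Averaging (4) at the scale $h=cr$, as in Lemma 2, gives for real $\mu$, $q\ge1$ and $R<R'$
$$\|r^{\mu+1}\nabla^{q+1}v\|_{Q_R}\lesssim\|r^\mu\nabla^qv\|_{Q_{R'}}+\|r^{\mu+1}\nabla^{q-1}Lv\|_{Q_{R'}}.\tag{13}$$
Apply this to $\partial_z^jv$ with $\mu=q-1$ and $q=1,2,\dots$. We obtain $v\in\mathcal S^0$.

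Suppose $v\in\mathcal S^t$ with $0\le t<s$, and put $t_1=\min(t+1,s)$. Move all terms containing $\partial_z$ to the right-hand sides. In the equation these terms involve $\nabla_\perp\partial_zv$ and $\partial_z^2v$, which lie in $\mathcal S^{t_1-2}$. In the Neumann conditions they involve $\partial_zv\in\mathcal S^{t_1-1}$.

Apply Lemma 5 to $\partial_z^jv(\cdot,z)$, square the estimates, and integrate in $z$. This gives $v\in\mathcal S^{t_1}$. Finitely many steps reach $s$. ∎

### Conclusion

Choose $m\ge-\beta_e$ for $e\notin\mathcal E_0$.

*Verification of (E).* Let $v$ be admissible on $Q_2$. Since $\beta_e\le-1$, we have $v\in H^1(Q_2)$ and $\|v\|_{Q_2}\lesssim\|v\|_{m,Q_2}$, using (3) when $e\notin\mathcal E_0$. Test functions vanishing near the edge are dense in the energy space. So by (11), $v$ is a weak solution. Lemma 6 gives (E) with $\Lambda=2$ and some finite $M$.

*Verification of (1).* We first show $\omega u\in L^2(\Omega)$. Near a corner with $\beta_c=-1$, this is Hardy's inequality in dimension three.

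Near any other corner, let $\chi$ be a radial cut-off. Inequality (11) holds equally on $\Sigma$ near its vertices, so
$$\Big|\int f\chi\bar\varphi\Big|\lesssim|f|_{0,\beta+2}\,\|\varphi\|_{X_{-1-s}}.$$
The difference $a(\chi u,\varphi)-a(u,\chi\varphi)$ is bounded by a multiple of the product of the $H^1$ norms on $\operatorname{supp}\nabla\chi$. Lemma 4 gives $\chi u\in X_s$, and so $\omega u\in L^2$.

Now apply Lemma 6 near the edges and (2) elsewhere, both rescaled to the scale $h=c\rho$, and average as in Lemma 2. For each $n$ there is an $n'$ with
$$|u|_{n,\beta}\lesssim\|\omega u\|_\Omega+\sum_{i\le n'}|f|_{i,\beta+2}<\infty.$$
This implies (1), and Theorem A gives $u\in\mathsf B_\beta$. ∎

## 4. The excluded endpoint is false

Take the Neumann Laplacian on $(0,\pi)^3$ with all $\beta_c=\beta_e=-1$. These exponents satisfy the hypotheses of [CDN, Theorem 7.8]. Put $r=|x_\perp|$, $\epsilon_j=e^{-2j^2}$ and
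$$p=\big(\sin^2\tfrac{x_1}2+\sin^2\tfrac{x_2}2\big)^{1/2},\qquad \phi_j=\frac{p^{\epsilon_j}-1}{\sqrt{\epsilon_j}},\qquad u=\sum_{j\ge1}\frac{\phi_j(x_\perp)\cos jz}{j}.$$
Each term satisfies the Neumann conditions. Since $p\simeq r$, $\|\nabla\phi_j\|\simeq1$ and $\|\phi_j\|\lesssim\sqrt{\epsilon_j}$, the series converges in $H^1$.

Let $f=\sum j^{-1}f_j\cos jz$ with $f_j=j^2\phi_j-\Delta\phi_j$. On complex polydiscs of radius $cr$ about $x_\perp$, we have $\log p=\frac12\log\frac{x_1^2+x_2^2}{4}+O(r^2)$. So $\Delta\log p$ is bounded there, and
$$|f_j|\lesssim F_j:=j^2\epsilon_j^{1/2}\log(10/r)+\epsilon_j^{3/2}r^{\epsilon_j-2}.$$

Direct integration gives $\|rF_j\|\lesssim j^2e^{-j^2}$. Cauchy's estimates then yield
$$\|r^{1+q}\nabla_\perp^q\partial_z^lf\|\le C^{q+l+1}(q+l)!.$$
Since $\rho\lesssim r$ on the sets $U_e$ of the other edges, $f\in\mathsf B_{\beta+2}$.

Also $\|r\log(10/r)F_j\|\lesssim1$, so the series for $r\log(10/r)f$ converges in $L^2$. The logarithmic Hardy inequality gives $\|v/(r\log(10/r))\|\lesssim\|v\|_{H^1}$. Hence $a(u,v)=\int f\bar v$ for all $v\in H^1$, and the integral converges absolutely.

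If $u$ were in $\mathsf B_\beta$, then $\partial_z\nabla_\perp u$ would lie in $L^2(D\times(1,2))$ for a small quarter-disc $D$. Since $\nabla\phi_k\rightharpoonup0$ in $L^2(D)$, the functions
$$z\mapsto\int_D\partial_z\nabla_\perp u\cdot\nabla\phi_k\,dx_\perp$$
would tend to zero in $L^2(1,2)$. But $|\int_D\nabla\phi_j\cdot\nabla\phi_k|\lesssim e^{-|j^2-k^2|}$, so these functions equal $-\|\nabla\phi_k\|_D^2\sin kz+o(1)$, with $\|\nabla\phi_k\|_D\simeq1$. Hence $u\notin\mathsf B_\beta$.

## Appendix. The finite-order statements

Nothing above depends on this appendix. Under the assumptions of [CDN], we show that (1) and $f\in\mathsf N^n_{\beta+2}$, with $n\ge m-1$, imply $u\in\mathsf N^n_\beta$.

Those assumptions give (E) with $M=m-1$, and require no further smoothness of $Lv$. So Section 2 applies for $k\le n-m+1$. It bounds every derivative of order at most $n$, except possibly those in $Z$ with more than $n-m+1$ derivatives in $z$.

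If $m=1$ there are none. Otherwise they are components of $\nabla^i\partial_z^{n-m+1}u$ with $i\le m-1$, which Section 2 bounds with the exponent $\gamma(i)$. This suffices if $\gamma(m-1)=0$.

In the remaining case $m\ge2$ and $\mu:=\beta_e+m>1$. We show that $m$ can then be lowered by one, and this can be repeated as needed. Hypothesis (1) passes to $m-1$ by (3).

For the edge assumption, write $\|v\|_{q;\mu}=\sum_{i\le q}\|r^\mu\nabla^iv\|$, on cylinders that may grow from left to right. Assumption 6.13 of [CDN] reads
$$\|v\|_{m+1;\mu+1}\lesssim\|Lv\|_{m-1;\mu+1}+\|v\|_{m;\mu+1}.$$
Let $v$ satisfy the boundary conditions with $\|v\|_{m;\mu}<\infty$, and put $g=Lv$. Below we construct $w$ satisfying the boundary conditions and
$$\|w\|_{m;\mu}+\|g-Lw\|_{m-1;\mu+1}\lesssim\|g\|_{m-2;\mu}.\tag{14}$$
By (13), which uses only ellipticity, the assumption applies to $v-w$. Using (3), the assumption, and (13) in turn,
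$$\|v-w\|_{m;\mu}\lesssim\|v-w\|_{m+1;\mu+1}\lesssim\|g\|_{m-2;\mu}+\|v\|_{m;\mu+1}\lesssim\|g\|_{m-2;\mu}+\|v\|_{m-1;\mu}.$$
With (14), this is the assumption for $m-1$.

*Local construction.* Let $g_0\in H^{m-2}$ be supported in a unit ball or half-ball. The classical parametrix [Hö, Ch. X], followed by a cut-off, gives $w_0\in H^m$ supported in the doubled ball. The error $g_0-Lw_0$ and the boundary data of $w_0$ are smooth, and all depend linearly and continuously on $g_0$.

We correct the boundary data. Write them as $b(D)\zeta$, where $\zeta$ is the pair of Cauchy data of $w_0$. The covering condition makes $b(\xi)$ surjective for $\xi\neq0$. With $b^\dagger=\operatorname{diag}(I,|\xi|^2I)\,b^*$, the polynomial $P=\det(bb^\dagger)$ is therefore homogeneous and elliptic. Let $\Phi$ be a parametrix of $P(D)$ with small support, and put
$$\zeta'=\zeta-P(D)\Phi*\zeta+\big(b^\dagger\operatorname{adj}(bb^\dagger)\big)(D)\,\Phi*b(D)\zeta.$$
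Then $\zeta'$ is smooth and $b(D)\zeta'=b(D)\zeta$. Subtracting a smooth, compactly supported function with Cauchy data $\zeta'$ makes $w_0$ satisfy the boundary conditions.

*Patching.* Take a Whitney partition of unity $(\chi_B)$ on balls and half-balls $B$ of radius $\ell\simeq r$, whose doubles have bounded overlap. Let $p_B$ be the polynomial of degree $<m-2$ that approximates $g$ in Poincaré's inequality on $B$, with $p_B=0$ if $m=2$. Let $w_B$ be the rescaled local solution for $\chi_B(g-p_B)$, with error $R_B$. Then
$$\|\nabla^iw_B\|\lesssim\ell^{m-i}\|\nabla^{m-2}g\|_B\quad(i\le m),\qquad \|\nabla^iR_B\|\lesssim\ell^{m-2-i}\|\nabla^{m-2}g\|_B\quad(i\le m-1).$$

Put $w=\sum w_B$, so that $g-Lw=\sum R_B+\sum\chi_Bp_B$. Poincaré's inequality bounds the derivatives of the last sum up to order $m-2$. On a ball $B'$, its derivatives of order $m-1$ equal those of $\sum\chi_B(p_B-p_{B'})$. They are therefore bounded by $C\ell^{-1}\|\nabla^{m-2}g\|$ over the neighbouring balls. Summing the weighted squares gives (14). ∎

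## References

* [ADN] S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, *Comm. Pure Appl. Math.* 17 (1964).
* [BG] I. Babuška, B. Guo, Regularity of the solution of elliptic problems with piecewise analytic data I, *SIAM J. Math. Anal.* 19 (1988).
* [Bl] S. Blatt, On the analyticity of solutions to non-linear elliptic partial differential equations, arXiv:2009.08762.
* [CDN] M. Costabel, M. Dauge, S. Nicaise, Analytic regularity for linear elliptic systems in polygons and polyhedra, *Math. Models Methods Appl. Sci.* 22 (2012); arXiv:1002.1772. Numbering follows the version whose Section 1 is "Illustration".
* [Da] M. Dauge, *Elliptic Boundary Value Problems on Corner Domains*, Lecture Notes in Math. 1341, Springer, 1988.
* [FMMS] M. Faustmann, C. Marcati, J. M. Melenk, C. Schwab, Weighted analytic regularity for the integral fractional Laplacian in polyhedra, arXiv:2307.11679.
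* [Gu] B. Guo, The h-p version of the finite element method for solving boundary value problems in polyhedral domains, in *Boundary Value Problems and Integral Equations in Nonsmooth Domains*, Dekker, 1995.
* [GB] B. Guo, I. Babuška, Regularity of the solutions for elliptic problems on nonsmooth domains in $\mathbb R^3$ II, *Proc. Roy. Soc. Edinburgh Sect. A* 127 (1997).
* [Hö] L. Hörmander, *Linear Partial Differential Operators*, Springer, 1963.
* [Ka] K. Kato, New idea for proof of analyticity of solutions to analytic nonlinear elliptic equations, *SUT J. Math.* 32 (1996).
* [Ko] V. A. Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, *Trans. Moscow Math. Soc.* 16 (1967).
* [MN] C. B. Morrey, L. Nirenberg, On the analyticity of the solutions of linear elliptic systems of partial differential equations, *Comm. Pure Appl. Math.* 10 (1957).
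* [MR] V. Maz'ya, J. Rossmann, Weighted $L_p$ estimates of solutions to boundary value problems for second order elliptic systems in polyhedral domains, *Z. Angew. Math. Mech.* 83 (2003).
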